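\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\e}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\spt}{spt}
\begin{document}

\title{Nowhere Smooth Optimal Transportation Plans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the partial regularity theory of optimal transportation breaks down without the twist condition. In each dimension $n\geq2$ we construct a smooth, everywhere non-degenerate cost for which the uniform measures on two cubes have a unique optimal plan, whose support is nowhere $C^1$ and which gives no mass to any $n$-dimensional $C^{1,\alpha}$ submanifold. The Lipschitz regularity proved by McCann, Pass and Warren is therefore sharp even for smooth data. For three marginals, we show that partial regularity fails on an open set of smooth costs and densities.
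\end{abstract}

\section{Introduction}

Let $\mu^+$ and $\mu^-$ be compactly supported probability measures on $n$-dimensional manifolds $M^+$ and $M^-$. A \emph{plan} is a measure $\gamma$ on $M^+\times M^-$ with marginals $\mu^+$ and $\mu^-$. It is \emph{optimal} for a cost $c$ if it minimizes
\[
\int_{M^+\times M^-}c(x,y)\,d\gamma(x,y)
\]
among plans. Two conditions on the cost govern what is known about the support $\spt\gamma$ of an optimal plan.

\begin{definition}
A cost $c\in C^2(M^+\times M^-)$ is \emph{non-degenerate} if $\det D^2_{xy}c$ never vanishes. It is \emph{bi-twisted} if all the maps $y\mapsto D_xc(x,y)$ and $x\mapsto D_yc(x,y)$ are injective.
\end{definition}

McCann, Pass and Warren \cite{mpw} proved that non-degeneracy alone confines $\spt\gamma$ locally to an $n$-dimensional Lipschitz submanifold, whatever the marginals. If the cost is also smooth and bi-twisted, and the marginals have smooth densities bounded away from $0$ and $\infty$ on bounded open sets, then a theorem of De Philippis and Figalli \cite{df} gives much more: $\spt\gamma$ is a smooth submanifold outside a closed set of zero mass.

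Does this partial regularity survive without twist? The question matters because twist is a severe global restriction, which no smooth cost on a product of closed manifolds satisfies. There is reason to expect a positive answer. A non-degenerate cost is locally bi-twisted, the theorem of \cite{mpw} provides a tangent plane at almost every point, and the argument of \cite{df} proceeds by blowing up at a typical point. Our main result answers the question in the negative.

\begin{theorem}\label{main}
For each $n\geq2$ there is a non-degenerate cost $c\in C^\infty(\R^n\times\R^n)$ with the following properties. When $\mu^+$ and $\mu^-$ are both Lebesgue measure on $[0,1]^n$, the optimal plan $\gamma$ is unique, its support is a disjoint union of three bi-Lipschitz graphs, and
\begin{enumerate}
\item[(a)] no non-empty relatively open subset of $\spt\gamma$ lies in an $n$-dimensional $C^1$ submanifold;
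\item[(b)] $\gamma(\Sigma)=0$ for every $\alpha\in(0,1]$ and every $n$-dimensional $C^{1,\alpha}$ submanifold $\Sigma$.
\end{enumerate}
\end{theorem}

Here every hypothesis of \cite{df} other than twist holds, yet the regular set is empty. By (a), the word Lipschitz in \cite{mpw} cannot be replaced by $C^1$ near a single point. By (b), discarding an exceptional set, closed or not, does not restore smoothness. The exponent $\alpha=0$ must be excluded from (b), since countably many $C^1$ graphs cover almost all of any Lipschitz graph. The restriction on $n$ is also necessary: on a product of intervals, non-degeneracy makes the optimal plan a monotone rearrangement.

The same phenomenon occurs for the quadratic cost between submanifolds of Euclidean space.

\begin{corollary}\label{quad}
For each $n\geq2$ there are two smooth isometrically embedded copies $M^\pm$ of the flat cube $[0,1]^n$ in some $\R^d$ such that, for the cost $|x-y|^2$, their surface measures have a unique optimal plan, and this plan satisfies (a) and (b) in $M^+\times M^-$.
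\end{corollary}

The cost in Theorem \ref{main} is carefully tuned, and we make no claim about generic data for two marginals. With three marginals, however, no genericity assumption can rescue partial regularity. In that problem one minimizes $\int c\,d\gamma$ over measures on $M_1\times M_2\times M_3$ with prescribed marginals. Write $\T=\R/\Z$.

\begin{theorem}\label{stable}
Let $M_1=M_2=\T$, $M_3=\T\times\{1,2\}$ and $\alpha\in(0,1)$. In the space of smooth costs and triples of smooth positive probability densities, with the $C^3$ topology on costs and the $C^1$ topology on densities, there is a non-empty open set on which the following holds. The optimal plan is unique, is induced by a Lipschitz map $M_3\to M_1\times M_2$, and gives zero mass to every $C^{1,\alpha}$ curve.
\end{theorem}

In particular, this happens for some real analytic data.

For twisted costs, smoothness everywhere was studied by Caffarelli \cite{caf}, Ma, Trudinger and Wang \cite{mtw}, and Loeper \cite{loe}. Partial regularity for the quadratic cost is due to Figalli and Kim \cite{fk}. Variational proofs were given by Goldman and Otto \cite{go} and, for general costs, by Otto, Prod'homme and Ried \cite{opr}. Recently Chen, Li, Li, Liu and Wu \cite{cl} bounded the dimension of the singular set by $n-1$ for the quadratic cost on smooth domains. Without twist, there are regularity results for the quadratic cost between convex hypersurfaces, notably spheres \cite{gm,ms,kw}. Corollary \ref{quad} shows that arbitrary submanifolds admit no theory of smoothness, even almost everywhere.

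For several marginals, Pass \cite{pass} extended the rectifiability theorem of \cite{mpw}. The costs in Theorem \ref{stable} have negative mixed second derivatives along the support, which is the most favourable case of his result. Fractal optimal maps were found by Di Marino, Gerolin and Nenna \cite{dgn} for the repulsive harmonic cost. There the optimizers are far from unique, and the fractal is one choice among them.

Our examples rest on chains, that is, sequences of points of $\spt\gamma$ in which consecutive points share a coordinate. Chains were used to study extremality and uniqueness in \cite{hw,akm}, and were viewed as a dynamical system by McCann and Rifford \cite{mr}. Ambrosio and Pratelli \cite{ap} used chains generated by a rotation to obstruct duality for a discontinuous cost. We make the chains follow the doubling map, so that the Kantorovich potential becomes a series of Takagi--Weierstrass type. Such series are familiar in dynamics as invariant graphs \cite{hnw}. The difficulty is to produce one while keeping the marginals smooth and the cost non-degenerate.

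Section 2 contains the proof of Theorem \ref{main}. Section 3 comments on it and derives Corollary \ref{quad}, and Theorem \ref{stable} is proved in Section 4.

\section{Failure of Partial Regularity without Twist}

We need only the elementary half of Kantorovich duality. Suppose $u,v$ are continuous, $c(x,y)\geq u(x)+v(y)$ on the product of the supports, and some plan is concentrated on the \emph{contact set} where equality holds. Then the optimal plans are exactly the plans concentrated on that set.

The idea is to build a contact set with three branches. They force $u$ to be periodic and $u-u\circ S$ to be prescribed, where $S$ doubles one variable and slowly contracts the other. The resulting $u$ is rough, and so is the Jacobian of each branch. We pass this roughness along the orbits of $S$, where repeated averaging removes it. It then affects how mass is split among the branches, but does not appear in the marginals.

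The following lemma converts statements about submanifolds, always assumed embedded, into statements about functions.

\begin{lemma}\label{graph}
Let $G$ be a Lipschitz map from an open subset of $\R^n$ to $\R^m$, and let $\Sigma\subset\R^n\times\R^m$ be an $n$-dimensional submanifold of class $C^1$ or $C^{1,\alpha}$. Suppose $Z=\{x:(x,G(x))\in\Sigma\}$ has positive measure. Then, near some density point of $Z$, the map $G$ agrees on $Z$ with a map of the same class as $\Sigma$.
\end{lemma}

\begin{proof}
Take a density point $x_0\in Z$ at which $G$ is differentiable. The tangent space of $\Sigma$ at $(x_0,G(x_0))$ contains the graph of $DG(x_0)$, hence equals it. So $\Sigma$ is a graph over $\R^n$ near this point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Until Step 5 we take $n=2$ and write $x=(t,\theta)$. For a large integer $N\geq9$, put
\[
X=[0,1]\times[0,N],\qquad X'=(-\tfrac14,\tfrac54)\times(-\tfrac14,N+\tfrac14).
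\]
Let $s(t)=t/(1+t)$. The letter $R$ will range over the three maps
\[
I(t,\theta)=(t,\theta),\quad \tau(t,\theta)=(t,\theta-1),\quad S(t,\theta)=(s(t),2\theta+N-2).
\]
The sets $X_R=\{x\in X:Rx\in X\}$ are $X$, $[0,1]\times[1,N]$ and $[0,1]^2$, respectively. For $t>0$ we write $r=1/t$, so that $s$ acts by $r\mapsto r+1$.

\medskip\noindent\emph{Step 1: the cost.}
Let $\eta:\R\to\R^2$ be a smooth regular $1$-periodic parametrization of a figure eight. Both $\eta(\theta)$ and $\eta(2\theta)$ have rotation number zero. The Whitney--Graustein theorem \cite{whi} states that regular closed plane curves with the same rotation number are homotopic through such curves. Hence there is a smooth family $(\eta_\sigma)_{\sigma\in\R}$ of regular $1$-periodic curves with $\eta_\sigma(\theta)=\eta(2\theta)$ for $\sigma\leq\frac13$ and $\eta_\sigma=\eta$ for $\sigma\geq\frac23$. Let $\nu_\sigma$ be the left unit normal. Let $s_\sigma$ be a smooth family of convex combinations of $s$ and the identity, equal to $s$ for $\sigma\leq\frac13$ and to the identity for $\sigma\geq\frac23$. For a fixed small $\delta>0$, all the maps
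\[
E_\sigma(t,\theta)=\eta_\sigma(\theta)+\delta s_\sigma(t)\nu_\sigma(\theta)
\]
are local diffeomorphisms on the strip $-\frac12\leq t\leq\frac32$.

Set $E(t,\theta)=E_{\theta/N}(t,\theta)$. For large $N$, the map $E$, each of its derivatives, and $(DE)^{-1}$ are bounded independently of $N$. Moreover
\begin{equation}\label{E}
\|E\circ\tau-E\|_{C^2}=O(1/N),\qquad E\circ S=E\ \text{ on }X'\cap\{\theta\leq2\}.
\end{equation}
Let $c_0(x,y)=\frac12|E(x)-E(y)|^2$. Then $D^2_{xy}c_0=-DE(x)^TDE(y)$ has uniformly bounded inverse. There is also $\rho\in(0,\frac18)$, independent of $N$, such that
\begin{equation}\label{convex}
D^2_{xx}c_0(x,y)\geq\rho\,\mathrm{Id}\qquad\text{for }y\in X,\ |x-y|\leq\rho.
\end{equation}

Choose a smooth partition of unity $\{\phi_i\}$ of $\R^2$ consisting of lattice translates of one function, with $\phi_i$ supported in a ball $B(z_i,\rho/4)$. Let $\psi_i$ be the corresponding translates of a cutoff with values in $[0,1]$, equal to $1$ on $B(z_i,\rho/2)$ and supported in $B(z_i,3\rho/4)$. Put
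\[
\chi_R(x,y)=\sum_i\phi_i(Rx)\psi_i(y).
\]
This function takes values in $[0,1]$, equals $1$ for $|Rx-y|\leq\rho/4$, and vanishes for $|Rx-y|\geq\rho$. On $X'\times X'$ the three functions $\chi_R$ have disjoint supports, and $\chi_S\neq0$ forces $\theta<2$.

Let $\zeta(r)=\exp(-1/\sin^2\pi r)$, extended by zero at the integers. For $k\geq0$ define
\[
W_k(t)=\zeta(r)\,4^{-r}(r+k)^{-3}\quad(t>0),\qquad W_k(t)=0\quad(t\leq0).
\]
Since $d/dt=-r^2d/dr$, these functions are smooth, and
\begin{equation}\label{W}
W_k\circ s=\tfrac14W_{k+1},\qquad |W_k^{(j)}(t)|\leq C_j\,2^{-r}(1+k)^{-3}\qquad(0<t\leq\tfrac32).
\end{equation}
With $V(t,\theta)=W_0(t)\,\theta^3(1-\theta)^2$, define on $X'\times X'$
\begin{equation}\label{cost}
c(x,y)=\sum_R\chi_R\,c_0(Rx,y)+\e\chi_SV(x)+\Big(1-\sum_R\chi_R\Big)\Big(c_0(x,y)+\frac1N\Big).
\end{equation}
By \eqref{E}, $\|c-c_0\|_{C^2}=O(1/N+\e)$. We fix $N$ so large that the smooth cost $c$ is non-degenerate for all small $\e>0$. From now on $\e$ is small, and constants may depend on $N$ but not on $\e$.

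\medskip\noindent\emph{Step 2: the potentials.}
Let $h$ be the $1$-periodic function equal to $\theta^3(1-\theta)^2$ on $[0,1]$. It is $C^{1,1}$. At each integer, $h=h'=0$ and $h''$ jumps by $-2$. Define
\begin{equation}\label{u}
u(t,\theta)=\e\sum_{k\geq0}4^{-k}W_k(t)\,h(2^k\theta).
\end{equation}
By \eqref{W}, $\|u\|_{C^{1,1}}\leq C\e$ on the strip. Also $Du=0$ on $\partial X$, $u\circ\tau=u$, and $u-u\circ S=\e W_0h$ on $X$. As $(\theta-1)^3(2-\theta)^2\leq\theta^3(1-\theta)^2$ on $[1,2]$, we get
\begin{equation}\label{cocycle}
u\leq u\circ S+\e V\ \text{ on }X\cap\{\theta\leq2\},\quad\text{with equality on }X_S.
\end{equation}

For $x\in X$ let $T(x)$ be the solution near $x$ of
\begin{equation}\label{T}
D_xc_0(x,T(x))=Du(x).
\end{equation}
By the implicit function theorem, $T(x)=x+\Psi(x,Du(x))$ with $\Psi$ smooth and $\Psi(x,0)=0$. Thus $T-I$ vanishes on $\partial X$ and has Lipschitz constant at most $C\e$. Extending it by zero, we see that $T$ is a bi-Lipschitz homeomorphism of $X$ onto itself. Its Jacobian has the form
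\begin{equation}\label{J}
J=\det DT=1+\Phi(x,Du,D^2u),\qquad\Phi\text{ smooth},\quad\Phi(x,0,0)=0,
\end{equation}
and $T$ pushes $J\,dx$ forward to Lebesgue measure on $X$.

Define $v$ on $X$ by $v(T(x))=c_0(x,T(x))-u(x)$, so that $|v|\leq C\e$. For $y\in X$, the function $c_0(\cdot,y)-u$ is strictly convex on $\overline B(y,\rho)$ by \eqref{convex}, and $T^{-1}(y)$ is a critical point. Therefore
\begin{equation}\label{local}
c_0(x,y)\geq u(x)+v(y)\qquad\text{for }y\in X,\ |x-y|\leq\rho,
\end{equation}
with equality only for $x=T^{-1}(y)$.

At a point of $X\times X$, the cost \eqref{cost} is a convex combination of
\[
c_0(x,y),\qquad c_0(\tau x,y),\qquad c_0(Sx,y)+\e V(x),\qquad c_0(x,y)+1/N.
\]
The last quantity is strictly greater than $u(x)+v(y)$. By \eqref{cocycle} and \eqref{local}, each of the others is at least $u(x)+v(y)$ when its weight is positive, and equality requires $Rx=T^{-1}(y)\in X$. Conversely, if $x\in X_R$ and $y=T(Rx)$, then $\chi_R=1$ and equality holds. So $c\geq u+v$ on $X\times X$, and the contact set is the disjoint union
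\[
\Gamma=\bigcup_R\{(x,T(Rx)):x\in X_R\}.
\]

\medskip\noindent\emph{Step 3: balancing the mass.}
We seek a measure on $\Gamma$ with marginals $f\,dx$ and $dy$, for a smooth positive $f$ still to be chosen. Any such measure has the form
\[
\gamma=\sum_R(I,T\circ R)_\#(a_R\,dx),
\]
where $a_R\geq0$ vanishes outside $X_R$. Writing $R_*$ for the push-forward of densities, the marginal conditions read
\[
a_I+a_\tau+a_S=f,\qquad a_I+\tau_*a_\tau+S_*a_S=J.
\]
For a function $g$ on $X$, let $g_{[j]}(t,\theta)=g(t,\theta+j)$ on the unit square. Put $m=a_S$. The conditions above are equivalent to $a_I=f-a_\tau-m$ together with
\begin{align}
(a_\tau)_{[j]}&=\sum_{i=0}^{j-1}(J-f+m-S_*m)_{[i]}\qquad(1\leq j\leq N-1),\label{atau}\\
m-\cL m&=\sum_{i=0}^{N-1}(f-J)_{[i]},\label{coh}
\end{align}
where $\cL m=(S_*m)_{[N-2]}+(S_*m)_{[N-1]}$. To describe this operator, let
\[
Lg(\theta)=\tfrac12\Big(g\big(\tfrac\theta2\big)+g\big(\tfrac{\theta+1}2\big)\Big).
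\]
Since $s'(t)=(s(t)/t)^2$, we have
\begin{equation}\label{Lk}
(\cL^kg)(t,\cdot)=\Big(\frac r{r-k}\Big)^2L^k\Big[g\Big(\frac1{r-k},\cdot\Big)\Big]\qquad\text{if }r-k\geq1,
\end{equation}
and $(\cL^kg)(t,\cdot)=0$ otherwise. Hence $m-\cL m=g$ has exactly one solution, $m=\sum_{k\geq0}\cL^kg$, the sum being finite for each $t>0$. In particular, at most one measure on $\Gamma$ has the given marginals.

Let $F=\sum_{i=0}^{N-1}(J-1)_{[i]}$ and $\bar F(t)=\int_0^1F(t,\theta)\,d\theta$. By \eqref{W}, every $t$-derivative of the series for $Du$ and $D^2u$ converges uniformly, for $t\in[0,1]$ and $\theta$ not a dyadic rational. By \eqref{J}, $\bar F$ is therefore smooth on $[0,1]$. The key estimate concerns the oscillating part: we claim that
\begin{equation}\label{key}
m_1=-\sum_{k\geq0}\cL^k(F-\bar F)\qquad\text{satisfies}\qquad|m_1|\leq C\e.
\end{equation}

Fix $t\in(0,1]$. Let $F_l$ be defined like $F$, with $u$ in \eqref{J} replaced by the sum of the terms $k\leq l$ of \eqref{u}. The functions $h,h',h''$ have bounded variation on a period, so \eqref{W} and \eqref{J} give
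\[
\|(F-F_l)(t,\cdot)\|_\infty\leq C\e\,2^{-r}(1+l)^{-2},\qquad \operatorname{Var}_{[0,1]}F_l(t,\cdot)\leq C\e\,2^{-r}2^l.
\]
Each value of $L^kg$ is a Riemann sum of mesh $2^{-k}$, whence $|L^kg-\int_0^1g|\leq2^{-k}\operatorname{Var}g$. Taking $l=\lfloor k/2\rfloor$ yields
\[
\|L^k(F-\bar F)(t,\cdot)\|_\infty\leq C\e\,2^{-r}(1+k)^{-2}.
\]
Insert this in \eqref{Lk}, where $r/(r-k)\leq1+k$. The result is
\[
|m_1(t,\theta)|\leq C\e\sum_{0\leq k\leq r-1}2^{-(r-k)}\leq C\e,
\]
which proves \eqref{key}.

\medskip\noindent\emph{Step 4: positivity.}
Fix a smooth function $b$ on $[0,1]$, positive on $[0,1)$ and equal to $\sqrt{\zeta(1/t)}$ for $t\geq\frac34$. Put $m_0(t)=\sqrt\e\,b(t)$. As $b$ vanishes to infinite order at $1$, the function $\cL m_0$ is smooth on $[0,1]$. We now choose
\[
f(t)=1+\frac1N\big(\bar F+m_0-\cL m_0\big)(t).
\]
This is smooth, independent of $\theta$, and equal to $1+O(\sqrt\e)$. The solution of \eqref{coh} is then $m=m_0+m_1$.

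We have
\[
|J-1|+|\bar F|+|m_1|+|S_*m_1|\leq C\e\,b(t).
\]
For $t\leq\frac34$ this follows from \eqref{J} and \eqref{key}. For $t\geq\frac34$ it follows from $S_*m_1=0$, $m_1=\bar F-F$ and $|\zeta|+|\zeta'|+|\zeta''|\leq C\sqrt\zeta$. Thus $a_S\geq(\sqrt\e-C\e)b$ on $X_S$. By \eqref{atau},
\[
(a_\tau)_{[j]}\geq\Big(1-\frac jN\Big)m_0+\Big(\frac jN-\frac12\mathbf 1_{\{j=N-1\}}\Big)\cL m_0-C\e b\geq\Big(\frac{\sqrt\e}N-C\e\Big)b.
\]
Finally $a_I=1+O(\sqrt\e)$. So, once $\e$ is fixed small enough, each $a_R$ is positive almost everywhere on $X_R$. The resulting measure $\gamma$ has marginals $f\,dx$ and $dy$, which forces $\int_0^1f\,dt=1$. It is the unique optimizer for these marginals, and $\spt\gamma=\Gamma$.

\medskip\noindent\emph{Step 5: normalization.}
The maps $(t,\theta)\mapsto(\int_0^tf,\theta/N)$ and $(t,\theta)\mapsto(t,\theta/N)$ send the two marginals of $\gamma/N$ to Lebesgue measure on the unit square. Working one coordinate at a time, extend them from $X$ to diffeomorphisms $X'\to\R^2$. In the new coordinates, $c$ is smooth and non-degenerate on $\R^2\times\R^2$.

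For $n>2$, add variables $x'',y''\in\R^{n-2}$, add $\frac12|x''-y''|^2$ to the cost, and multiply both marginals by Lebesgue measure on $[0,1]^{n-2}$. The same potentials have contact set $\Gamma\times\{x''=y''\}$, and Steps 3 and 4 apply for each $x''$. Properties (a) and (b) are invariant under diffeomorphisms, so we verify them in the original coordinates.

\medskip\noindent\emph{Step 6: roughness.}
For $t\in(0,1)$ with $r\notin\Z$, the function $\partial_\theta u(t,\cdot)$ is a non-zero multiple of
\[
\psi(\theta)=\sum_{k\geq0}2^{-k}w_k\,h'(2^k\theta),\qquad w_k=(r+k)^{-3}.
\]

If (a) failed, then Lemma \ref{graph}, applied to a branch $T\circ R$, would make $T$ continuously differentiable on an open set. By \eqref{T}, some such $\psi$ would be $C^1$ on an interval. But at each dyadic rational $\theta$, the one-sided derivatives of $\psi$ differ by $2\sum_{k:2^k\theta\in\Z}w_k>0$. This proves (a).

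Suppose (b) failed. By Lemma \ref{graph}, \eqref{T} and Fubini's theorem, some such $\psi$ would agree with a $C^{1,\alpha}$ function on a set $Z\subset\R$ of positive measure. Let $[j_l2^{-l},(j_l+1)2^{-l}]$ be dyadic intervals shrinking to a density point of $Z$. Then
\[
Z_l=\{\sigma\in[0,1]:2^{-l}(j_l+\sigma)\in Z\}
\]
has measure tending to $1$. Consider $\psi_l(\sigma)=2^lw_l^{-1}\psi(2^{-l}(j_l+\sigma))$. On $Z_l$ it differs from an affine function by $O(2^{-\alpha l}/w_l)$, which tends to zero. On the other hand, the terms $k\leq l$ contribute to $\psi_l$ a polynomial of degree at most four. The remaining terms converge uniformly to
\[
\psi_\infty(\sigma)=\sum_{i\geq1}2^{-i}h'(2^i\sigma),
\]
because $1\geq w_{l+i}/w_l\to1$.

Hence there are polynomials $P_l$ of degree at most four with $\sup_{Z_l}|\psi_\infty-P_l|\to0$. They are uniformly bounded on sets of measure tending to $1$, so a subsequence converges. It follows that the continuous function $\psi_\infty$ is a polynomial on $[0,1]$. Having period $\frac12$, it must be constant. However $\psi_\infty(0)=0$, while $\psi_\infty(\frac14)=\frac12h'(\frac12)=\frac1{32}$. This contradiction proves (b).
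\end{proof}

\begin{remark}
H\"older continuity entered Step 6 only through $2^{-\alpha l}/w_l\to0$. So (b) also holds for submanifolds whose tangent planes have modulus of continuity $o(|\log\delta|^{-3})$ at distance $\delta$.
\end{remark}

\section{Discussion and Examples}

Like Example 3.1 of \cite{mpw}, the cost $c_0$ is the pullback of the quadratic cost by a local diffeomorphism. Our cost is a $C^2$-small perturbation of it. The figure eight is used because it can be deformed into its own double cover, which a round circle cannot. This is what lets a connected domain carry both the identity and the doubling map without $D^2_{xy}c$ degenerating in between.

The construction also shows why the theorem of \cite{df} cannot be applied branch by branch. A small piece of $\gamma$ is indeed optimal for a bi-twisted cost. But its first marginal is $a_R$, and only the sum of the three densities $a_R$ is known to be smooth. The way this sum splits is decided along an infinite chain.

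We next realize the example with the quadratic cost.

\begin{proof}[Proof of Corollary \ref{quad}]
On $X'\times X'$, each of the functions $\chi_R$ and $c_0(Rx,y)$ is a finite sum of products of a function of $x$ and a function of $y$. Hence the cost of Theorem \ref{main} can be written $c(x,y)=-A^+(x)\cdot A^-(y)$, with smooth maps $A^\pm$ into some Euclidean space.

For small $\delta>0$, the matrices $\mathrm{Id}-\delta^2(DA^\pm)^TDA^\pm$ define Riemannian metrics on $[0,1]^n$. Extend them to a torus containing the cube. By Nash's theorem \cite{nash}, every closed smooth Riemannian manifold has a smooth isometric embedding in a Euclidean space. Let $B^\pm$ be such embeddings for the two metrics. Then
\[
\iota^+=(\delta A^+,B^+,0),\qquad\iota^-=(\delta A^-,0,B^-)
\]
are isometric embeddings of the flat cube, and
\[
|\iota^+(x)-\iota^-(y)|^2=2\delta^2c(x,y)+|\iota^+(x)|^2+|\iota^-(y)|^2.
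\]
The last two terms have the same integral against every plan. So the unique optimal plan is $(\iota^+\times\iota^-)_\#\gamma$.
\end{proof}

With two marginals, comparing two branches gives an equation for $u-u\circ S$. This operator is not invertible on continuous functions, which is why $V$ had to vanish rapidly as $t\to0$. With three marginals the corresponding operator can be invertible, and the roughness then persists under perturbation.

\section{A stable example with three marginals}

We perturb a model whose optimal plan lies on two closed curves, one of which winds twice around $M_2$. After solving the perturbed problem, we show that the graph of the derivative of one potential is invariant under a smooth planar map. A blow-up argument, of a kind familiar for invariant graphs \cite{hnw}, shows that this graph either has bounded curvature or meets each $C^{1,\alpha}$ curve in a null set. A first order computation excludes the former.

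\begin{proof}[Proof of Theorem \ref{stable}]
Fix $\lambda\in(2^{-1-\alpha},\frac12)$, so that $\lambda>\frac14$. Define $\kappa\in(0,1)$ and positive definite matrices $K_1,K_2$ by
\begin{equation}\label{kappa}
\kappa^2(\lambda+2+\lambda^{-1})=\frac92,\qquad K_d=\begin{pmatrix}1/d&\kappa\\ \kappa&d\end{pmatrix}.
\end{equation}
Choose $Q_d\in C^\infty(\T^2)$, equal to $\frac12\xi\cdot K_d^{-1}\xi$ near $\xi=0$ and positive away from $0$. On the component $\T\times\{d\}$ of $M_3$, the model cost is
\[
c^*(x,y,z)=Q_d(x-z,y-dz).
\]
Its three mixed second derivatives are negative near its zero set.

For convenience, give all marginals total mass $2$. Let $\mathcal U_\e$ be the open set of data $(c,f_1,f_2,f_3)$ at distance less than $\e^2$ from
\[
(c^*,\ 2+2\pi\e\cos2\pi x,\ 2,\ 1).
\]
We show that $\mathcal U_\e$ has the required property for small $\e$. Unless stated otherwise, constants are independent of $\e$ and of the data in $\mathcal U_\e$.

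\medskip\noindent\emph{Step 1: the equations.}
Fix a small $\rho>0$. For $y\in\R$ and $|p|,|q|\leq\rho$, solve $\partial_xc=p$, $\partial_yc=q$ on the component $d$ for $(x,z)$ near $(y/d,y/d)$. Call the solution $(X_d,Z_d)(y,p,q)$. Then
\[
Z_d=\frac{y-\kappa p-dq}d,\qquad X_d=Z_d+\frac pd+\kappa q,
\]
up to errors which are $d$-periodic in $y$ and $O(\e^2)$ in $C^2$. Let $F_1,F_2,H_1,H_2$ be the primitives, vanishing at $0$, of $f_1$, $f_2$ and the two components of $f_3$.

We look for continuous $1$-periodic functions $\beta,p,q$ of $\theta\in\R$. Set
\begin{gather*}
y(\theta)=\theta+\beta(\theta),\qquad x(\theta)=X_1(y(\theta),p(\theta),q(\theta)),\\
z_1(\theta)=Z_1(y(\theta),p(\theta),q(\theta)),\qquad z_2(\theta)=Z_2(y(2\theta),p(\theta),q(2\theta)).
\end{gather*}
Given $k\in\R^2$ with $|k|\leq\sqrt\e$, we require
\begin{equation}\label{system}
\begin{aligned}
x(\theta)&=X_2(y(2\theta),p(\theta),q(2\theta)),\\
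F_1(x(\theta))&=H_1(z_1(\theta))+H_2(z_2(\theta))+k_1,\\
F_2(y(\theta))&=H_1(z_1(\theta))+H_2(z_2(\tfrac\theta2))+H_2(z_2(\tfrac{\theta+1}2))-\tfrac12+k_2.
\end{aligned}
\end{equation}
These equations are invariant under $\theta\mapsto\theta+1$, because the marginals have equal mass. Let $Ug(\theta)=g(2\theta)$, and let $L$ be the averaging operator of Section 2. After the first equation is subtracted from the second, the system becomes
\begin{equation}\label{linear}
\begin{aligned}
\beta-\tfrac12U\beta-\ell(p,q,Uq)&=\mathcal E_0,\\
\tfrac32p+\kappa(q+Uq)&=k_1+\mathcal E_1,\\
3q+\kappa(p+Lp)&=k_2+\mathcal E_2.
\end{aligned}
\end{equation}
Here $\ell$ is a fixed linear form. Each $\mathcal E_i$ is a smooth function of $\theta$ and of the values of the unknowns at $\theta,2\theta,\frac\theta2,\frac{\theta+1}2$, and its $C^2$ norm is $O(\e)$.

The left side of \eqref{linear} is invertible in the supremum norm by a Neumann series, since $\|U\|,\|L\|\leq1$ and $4\kappa^2<\frac92$. The contraction principle gives a unique solution of norm at most $\rho$, depending continuously on $k$. With $K=K_1+K_2$, it satisfies
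\begin{equation}\label{size}
(p,q)=K^{-1}k+O(\e),\qquad\beta=O(|k|+\e).
\end{equation}

\medskip\noindent\emph{Step 2: reduction to a planar map.}
We claim there are maps $G$ and $P$, defined on a fixed strip $\R\times[-\rho',\rho']$, such that for all $\theta\in\R$
\begin{equation}\label{GP}
(y,q)(\tfrac\theta2)=G(y(\theta),q(\theta)),\qquad p(\tfrac\theta2)=P(y(\theta),q(\theta)).
\end{equation}
Moreover, for fixed numbers $\nu,\nu'$,
\begin{equation}\label{G}
G(y,q)=(\tfrac y2+\nu q,\ \lambda q),\qquad P(y,q)=\nu'q,
\end{equation}
up to additive constants $O(|k|)$ and errors $O(\e)$ in $C^2$.

To see this, fix $\theta$ and write \eqref{system} at the points $(\theta+j)/2^l$ with $l\geq1$. We regard these as the nodes $(l,j)$, with $j$ taken modulo $2^l$, of a binary tree. The equations involve only the unknowns at these nodes and the two numbers $y_0=y(\theta)$ and $q_0=q(\theta)$.

Now treat $y_0\in\R$ and $|q_0|\leq\rho'$ as free parameters, and write the value of $y$ at a node as $(y_0+j)/2^l+\beta_{l,j}$. We obtain a system of the form \eqref{linear} for a bounded array $(\beta,p,q)_{l,j}$, with $\beta=0$ and $q=q_0$ at the root. Its linear part is invertible for the same reason as before. If the terms $\mathcal E_i$ are dropped, its solution is independent of $y_0$ and linear in $(q_0,k)$. For $k=0$, equation \eqref{kappa} shows that this solution has
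\[
q_{l,j}=\lambda^lq_0,\qquad p_{l,j}=-\tfrac23\kappa(1+\lambda)\lambda^{l-1}q_0.
\]
The terms $\mathcal E_i$ define a smooth map of the array and the parameters, of $C^2$ norm $O(\e)$ with respect to the supremum norm. So for small fixed $\rho'$, the full system has a unique solution of norm at most $\rho$. As a function of $(y_0,q_0)$ it differs from the linear solution by $O(\e)$ in $C^2$. Define $G$ and $P$ by its values at the node $(1,0)$. The solution from Step 1 restricts to an array of norm $O(\sqrt\e)$, so uniqueness gives \eqref{GP}. This proves the claim.

Since $\lambda<\frac12$, it follows from \eqref{G} that, for a suitable constant $A$, the map $G$ preserves the relation
\[
\Delta y>0,\qquad|\Delta q|\leq A\e\,\Delta y
\]
between pairs of points. The values of $(y,q)$ at consecutive integers differ by $(1,0)$. By \eqref{GP} and induction, the relation holds for consecutive multiples of $2^{-l}$, for every $l$. Thus $y(\theta)$ is strictly increasing, and
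\[
q(\theta)=\varphi(y(\theta)),
\]
where $\varphi$ is $1$-periodic and $A\e$-Lipschitz. The map $g(y)=G_1(y,\varphi(y))$ satisfies $g(y(\theta))=y(\theta/2)$ and $g'=\frac12+O(\e)$. Consequently $p(\theta)$ is an $O(\e)$-Lipschitz function of $y(\theta)$, while $x,z_1,z_2$ are Lipschitz functions of $y(\theta)$ with derivatives $1+O(\e)$. Each of the latter three is the lift of a circle homeomorphism.

\medskip\noindent\emph{Step 3: the optimal plan.}
The map
\[
k\mapsto k-K\Big(\int_\T p\,dx,\ \int_\T q\,dy\Big)
\]
is continuous, because $x$ and $y$ are monotone and all four functions vary continuously in the supremum norm. It is $O(\e)$ by \eqref{size}. Brouwer's theorem provides $k=O(\e)$ for which both integrals vanish, and we fix this $k$. There are then functions $u_1,u_2$ on $\T$, of $C^{1,1}$ norm $O(\e)$, with $u_1'(x(\theta))=p(\theta)$ and $u_2'=\varphi$.

Let $\gamma$ be the sum of the push-forwards of the measures $d(H_1\circ z_1)$ and $d(H_2\circ z_2)$ on $\T$ by
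\[
\theta\mapsto(x(\theta),y(\theta),(z_1(\theta),1))\quad\text{and}\quad\theta\mapsto(x(\theta),y(2\theta),(z_2(\theta),2)).
\]
Its third marginal is $f_3$, and the last two equations of \eqref{system} say that the other two are $f_1$ and $f_2$.

Fix $(z,d)\in M_3$ and consider $c-u_1-u_2$ as a function of $(x,y)\in\T^2$. It is strictly convex on a disc of fixed radius about $(z,dz)$, and bounded below by a fixed positive constant outside that disc. The point of $\spt\gamma$ over $(z,d)$ lies in the disc, is a critical point, and has value $O(\e)$. It is therefore the unique minimizer. Taking the minimum value as the third potential shows that $\gamma$ is the unique optimal plan. By Step 2, it is induced by a Lipschitz map on $M_3$.

\medskip\noindent\emph{Step 4: blowing up.}
Suppose that $\gamma$ charges a $C^{1,\alpha}$ curve. We will deduce that
\begin{equation}\label{curv}
|\varphi''|\leq B\e\quad\text{on }(y(0),y(0)+1)
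\end{equation}
in the sense of distributions, with a constant $B$ independent of the curve.

Each branch of $\spt\gamma$ is locally a Lipschitz graph over $M_2$, on which $\partial_yc=\varphi(y)$. By Lemma \ref{graph}, $\varphi$ agrees with a $C^{1,\alpha}$ function on a compact set $Z$ of positive measure.

Call $y([j2^{-l},(j+1)2^{-l}])$ an interval of level $l$. It is the image under $g^l$ of an interval of level $0$, so its length is at most $(\frac12+C\e)^l$. Differentiating $\varphi\circ g=G_2(\cdot,\varphi)$ gives, almost everywhere,
\[
\varphi'\circ g=\frac{\partial_yG_2+\partial_qG_2\,\varphi'}{\partial_yG_1+\partial_qG_1\,\varphi'}.
\]
The coefficients are Lipschitz in $y$, and the right side has Lipschitz constant $2\lambda+O(\e)<1$ in the variable $\varphi'$. Hence the essential oscillation of $\varphi'$ on intervals of level $l$ decays geometrically in $l$. The same is then true of $\log g'$. By the chain rule, $(g^l)'$ varies by a factor bounded independently of $l$ on each interval of level $0$.

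Let $I_l$ be an interval of level $l$ containing a fixed density point of $Z$. By this distortion bound, the subset $g^{-l}(Z\cap I_l)$ of the unit interval $g^{-l}(I_l)$ has measure tending to $1$. The chord of $\varphi$ over the convex hull of $Z\cap I_l$ differs from $\varphi$ on $Z\cap I_l$ by at most $C'|I_l|^{1+\alpha}$, where $C'$ may depend on the curve. We follow this chord under $l$ iterations of $G^{-1}$. On a fixed narrower strip, \eqref{G} gives
\[
G^{-1}(y,q)=(2y-2\nu q/\lambda,\ q/\lambda)+O(\e)\quad\text{in }C^2.
\]

Let $\psi$ be a $C^2$ function on an interval of length at most $1$, equal to $\varphi$ at the endpoints, with $|\psi''|\leq B\e$. Then $|\psi|+|\psi'|=O_B(\e)$. The curve $(Y,\Theta)=G^{-1}(y,\psi(y))$ satisfies
\[
Y'=2+O_B(\e),\qquad |Y''|+|\Theta'|=O_B(\e),\qquad|\Theta''|\leq(B/\lambda+C)\e+O_B(\e^2).
\]
It is therefore the graph of a function $\tilde\psi$, again equal to $\varphi$ at the endpoints, with
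\[
|\tilde\psi''|=\frac{|\Theta''Y'-\Theta'Y''|}{(Y')^3}\leq\Big(\frac B{4\lambda}+C\Big)\e+O_B(\e^2).
\]
As $4\lambda>1$, we can fix $B$ so that this is at most $B\e$ for small $\e$. Comparing the images of $(y,\psi(y))$ and $(y,\varphi(y))$ also gives
\[
|\tilde\psi-\varphi|(g^{-1}(y))\leq(\lambda^{-1}+C\e)\,|\psi-\varphi|(y).
\]

After $l$ steps the chord has become the graph of a function $\psi_l$ with $|\psi_l''|\leq B\e$ and $|\psi_l'|\leq C\e$. On $g^{-l}(Z\cap I_l)$ we have
\[
|\psi_l-\varphi|\leq C'\big[(\tfrac12+C\e)^{1+\alpha}(\lambda^{-1}+C\e)\big]^l.
\]
For small $\e$ this tends to zero, because $\lambda>2^{-1-\alpha}$. After integer translations, the functions $\psi_l$ thus converge to $\varphi$ locally uniformly on $(y(0),y(0)+1)$. This proves \eqref{curv}.

\medskip\noindent\emph{Step 5: the first order term.}
Since $k=O(\e)$, both $x(\theta)$ and $y(\theta)$ equal $\theta+O(\e)$. By the definition of $\mathcal U_\e$,
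\[
\mathcal E_1=-\e\sin2\pi\theta+O(\e^2),\qquad\mathcal E_2=O(\e^2).
\]
Eliminate $p$ from \eqref{linear}, using $LU=1$ and $L\sin2\pi\theta=0$. This gives
\[
\big(\tfrac92-\kappa^2(2+U+L)\big)q=\kappa\e\sin2\pi\theta+\text{const}+O(\e^2).
\]
By \eqref{kappa}, the invertible operator on the left sends
\[
w(\theta)=\frac\lambda\kappa\sum_{i\geq0}\lambda^i\sin(2\pi2^i\theta)
\]
to $\kappa\sin2\pi\theta$. As $\varphi(\theta)=q(\theta)+O(\e^2)$, we conclude that, uniformly,
\begin{equation}\label{first}
\varphi=\text{const}+\e w+O(\e^2).
\end{equation}

The periodic function $w$ is $C^1$, since $2\lambda<1$. Its Fourier coefficients show that it is not $C^{1,1}$, since $4\lambda>1$. So there are $a$ and $\delta>0$, independent of $\e$, with $[a-\delta,a+\delta]\subset(0,1)$ and
\[
|w(a+\delta)-2w(a)+w(a-\delta)|>(B+1)\delta^2.
\]
Because $y(0)=O(\e)$, this is incompatible with \eqref{curv} and \eqref{first} for small $\e$. Hence $\gamma$ charges no $C^{1,\alpha}$ curve, for any data in $\mathcal U_\e$.
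\end{proof}

\end{document}
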